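\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cpe}{{\mathbb {CP}}^1}
\newcommand{\cpk}{{\mathbb {CP}}^2}
\newcommand{\cpkk}{{\overline {{\mathbb C}{\mathbb P}}^2}}

\begin{document}

\title[Exotic complex surfaces with free real structures]
{Exotic complex $\cpk\#7\cpkk$ and $\cpk\#5\cpkk$\\ with free real structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct simply connected complex surfaces with ample canonical class,
$p_g=0$, and $K^2=2$ or $K^2=4$, each carrying an anti-holomorphic involution
without fixed points. This settles both cases of a question of Baykur,
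Stipsicz and Szab\'o. The quotients are irreducible definite four-manifolds
with fundamental group $\Z/2\Z$ and $b_2=3$ or $2$, and they carry Einstein
metrics of negative scalar curvature. The surfaces are obtained by smoothing
the union of a singular rational surface and its complex conjugate.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Exotic definite four-manifolds with fundamental group $\Z/2\Z$ were first
found by Levine, Lidman and Piccirillo \cite{LLP}. Examples with $b_2=n$ arise
as quotients of free involutions on exotic copies of
$X_n:=\cpk\#(2n+1)\cpkk$. Such a copy is \emph{irreducible} if each of its
connected sum decompositions has a summand homeomorphic to $S^4$. Infinite
irreducible families with free involutions are known for $n=1,2,4$ by work of
Stipsicz and Szab\'o \cite{SS}, and for $n=3$ by work of Baykur, Stipsicz and
Szab\'o \cite{BSS}. The family of \cite{BSS} has exactly one symplectic member,
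on which the involution is anti-symplectic. For anti-symplectic examples of
signature zero see \cite{Baykur}.

These constructions use normal sums and torus surgeries, and they do not
provide complex structures. On the other hand, $X_3$ and $X_2$ are
homeomorphic to minimal surfaces of general type, by Lee--Park \cite{LP} and
Park--Park--Shin \cite{PPS}; another example for $X_2$ was recently found by
Szab\'o \cite{Sz}. The final section of \cite{BSS} raises the question whether
a surface of general type in these two homeomorphism classes can have a
\emph{free real structure}, that is, an anti-holomorphic involution with no
fixed points. We construct such a surface in both classes.

\begin{thm}\label{thm:main}
For $n=2$ and $n=3$ there is a simply connected smooth complex projective
surface $S_n$ with ample canonical class, $p_g=0$ and $K^2=8-2n$, which admits
a free real structure $\tau_n$. The surface $S_n$ is irreducible as a smooth
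four-manifold, and it is homeomorphic but not diffeomorphic to $X_n$.
\end{thm}

This strengthens \cite[Theorem~1.1]{BSS} and its counterpart for $n=2$ as
follows. The non-symplectic members below are those of \cite{BSS,SS}; the
complex member is new.

\begin{cor}\label{cor:family}
For $n=2$ and $n=3$ there is an infinite family of pairwise non-diffeomorphic
irreducible four-manifolds homeomorphic to $X_n$, each with a free,
orientation-preserving involution and a single pair of Seiberg-Witten basic
classes. Exactly one member is symplectic. This member is a K\"ahler-Einstein
surface of general type, and its involution is an anti-holomorphic isometry.
\end{cor}

\begin{proof}
By the theorem of Aubin and Yau \cite{Aubin,Yau}, $S_n$ has a unique K\"ahler
form $\omega$ with Ricci form $-\omega$. The form $-\tau_n^*\omega$ has the
same properties, so it equals $\omega$, and $\tau_n$ is an isometry. In the
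small perturbation chamber, the basic classes of a minimal surface of general
type with $p_g=0$ are $\pm K$, with invariant $\pm1$; see \cite{FM2}.

Now add to $S_n$ the manifolds with parameter $k\geq 2$ constructed in
\cite[Section~3]{BSS} for $n=3$ and in \cite[Section~3]{SS} for $n=2$. They are
irreducible, have free involutions, and have one pair of basic classes, with
invariant $\pm k$ and $\pm k^2$ respectively. These values distinguish them
from each other and from $S_n$, and they exclude symplectic structures by
\cite{Taubes,Liu}.
\end{proof}

\begin{cor}\label{cor:einstein}
For $n=2$ and $n=3$ there is a closed irreducible negative definite
four-manifold with fundamental group $\Z/2\Z$ and $b_2=n$ which carries an
Einstein metric of negative scalar curvature. It is homeomorphic, but not
diffeomorphic, to an Einstein manifold of positive scalar curvature.
\end{cor}

\begin{proof}
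The K\"ahler-Einstein metric descends to $N=S_n/\tau_n$. We have
$\pi_1(N)=\Z/2\Z$, $\chi(N)=n+2$ and $\sigma(N)=-n$, so $N$ is negative
definite with $b_2=n$. In any connected sum decomposition of $N$ one summand is
simply connected. It splits off twice from $S_n$, and so it is homeomorphic to
$S^4$. Hence $N$ is irreducible.

Let $N_0$ be the quotient of $S^2\times S^2$ by the product of the antipodal
maps. Smooth negative definite four-manifolds with $\pi_1=\Z/2\Z$ and the same
$b_2>0$ are homeomorphic \cite[Theorem~2.1]{SS}, so $N$ is homeomorphic to
$N_0\#n\cpkk$. The latter is reducible, and as a quotient of a
K\"ahler-Einstein del Pezzo surface it has an Einstein metric of positive
scalar curvature \cite{LeBrun}.
\end{proof}

The corresponding phenomenon for simply connected manifolds is due to Catanese
and LeBrun \cite{CL}.

Theorem~\ref{thm:main} completes the following picture: \emph{for $n\geq2$,
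some irreducible smooth structure on $X_n$ underlies a complex surface with a
free real structure if and only if $n\leq 4$} (Corollary~\ref{cor:range}). We
do not settle the cases $n=0,1$. They would require simply connected surfaces
of general type with $p_g=0$ and $K^2=8$ or $6$, and to our knowledge none is
known, with or without a real structure. Nor do we obtain irreducible smooth
structures on $X_n$ for $n>4$.

In Section~\ref{sec:double} we give a criterion for smoothing the union of a
rational surface and its conjugate, glued along a sphere with four orbifold
points. This is an algebraic version of the equivariant normal sums of
\cite{LLP,SS,BSS}, and as in those papers the involution exchanges the two
halves. The deformation theory is that of Friedman \cite{Friedman} and Hacking
\cite{Ha1,Ha2}. The use of logarithmic vector fields to remove obstructions,
and of exceptional spheres to compute fundamental groups, follows Lee and Park
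\cite{LP}. In Sections~\ref{sec:seven} and~\ref{sec:five} we verify the
criterion for two arrangements of seven curves in $\cpe\times\cpe$.
Section~\ref{sec:final} treats the remaining values of $n$.

\section{An equivariant sum along an orbifold sphere}
\label{sec:double}

Let $Z$ be a smooth projective rational surface, and let $\Gamma\subset Z$ be a
normal crossing configuration of smooth rational curves. We call $\Gamma$ a
\emph{balanced star} if it has the following form.
\begin{itemize}
\item It consists of a central curve $C$ with $C^2=-2$ and four disjoint chains,
the \emph{legs}. A leg $E_1,\dots,E_r$ meets $C$ only in one point of $E_1$,
and $E_i^2=-b_i\leq-2$. Its \emph{type} is the continued fraction
$$
\frac ma=[b_1,\dots,b_r]=b_1-\frac1{[b_2,\dots,b_r]}.
$$
\item The legs form two \emph{dual pairs}: the types in each pair are $m/a$ and
$m/(m-a)$.
\end{itemize}
Let $P=p_1+\dots+p_4$ be the divisor on $C$ where the legs are attached, and let
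$m_j/a_j$ be the type of the leg at $p_j$.

Contracting the legs gives a map $\pi\colon Z\to V$ to a projective surface
with four cyclic quotient singularities. We keep the notation $C$ and $p_j$ for
the images in $V$. Near the point coming from a leg of type $m/a$, we have
\begin{equation}\label{eq:chart}
V\cong \C^2_{u,z}\big/\tfrac1m(a,1),\qquad C=\{u=0\}.
\end{equation}
The self-intersection of $C$ in $V$ is $-2+\sum a_j/m_j=0$.

\begin{thm}\label{thm:double}
Suppose that the balanced star $\Gamma\subset Z$ satisfies the following.
\begin{enumerate}
\item There is a free anti-holomorphic involution $\psi$ of $C$ which exchanges
the two attaching points of each dual pair.
\item $H^2(Z,T_Z(-\log\Gamma))=0$, and some deformation of $(Z,\Gamma)$ changes
the cross-ratio of $p_1,\dots,p_4$ to first order.
\item $Z\setminus\Gamma$ is simply connected.
\item $K_V+C$ is ample.
\end{enumerate}
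Then there is a simply connected smooth projective surface $S$ with a free real
structure, such that $K_S$ is ample, $p_g(S)=0$, and
$\chi(S)=2\chi(Z\setminus\Gamma)$.
\end{thm}

Here and below $\chi$ of a space is its topological Euler characteristic. Note
that $V$ itself is not required to have a real structure.

\subsection{The singular surface}
Let $\overline V$ be $V$ with the conjugate complex structure, and write
$v\mapsto\overline v$ for the identity map $V\to\overline V$. The map
$p\mapsto\overline{\psi(p)}$ is a holomorphic isomorphism $C\to\overline C$.
Gluing along it, we get a proper scheme \cite{Ferrand}
$$
W=V\cup_C\overline V .
$$
Since $\psi^2={\rm id}$, the exchange $v\leftrightarrow\overline v$ descends to
an anti-holomorphic involution $\tau$ of $W$. It swaps the two components and
acts on the double curve by $\psi$. Therefore $\tau$ has no fixed points.

Away from $P$ the surface $W$ has normal crossings. At a point of $P$ the chart
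\eqref{eq:chart} is glued to a chart $\C^2_{v,z'}/\frac1m(-a,1)$, because $\psi$
exchanges dual legs. After multiplying $z'$ by an invariant unit, the gluing is
$(z')^m=z^m$, and so locally
\begin{equation}\label{eq:onc}
W\cong\{uv=0\}\subset\C^3_{u,v,z}\big/\tfrac1m(a,-a,1).
\end{equation}
These are orbifold double normal crossing singularities. The class $K_W$ pulls
back to $K_V+C$ and its conjugate on the normalization, so it is ample by (4).
Thus $W$ is a stable surface.

We will use the following facts about the $\mathbb Q$-Gorenstein deformations
of a stable surface $W$ of this kind; see \cite[Sections~2, 3 and~5]{Ha2}, and
\cite[Section~3]{Ha1} for the underlying theory.
\begin{enumerate}
\item[(a)] The moduli stack of stable surfaces is Deligne--Mumford. In
particular $W$ has a universal $\mathbb Q$-Gorenstein deformation
$\mathcal W\to{\rm Def}(W)$.
\item[(b)] The sheaf $\mathcal T^1$ of local first order deformations is a line
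bundle on $C$, of degree $(C^2)_V+(\overline C^2)_{\overline V}$. In the chart
\eqref{eq:onc}, a local generator corresponds to the deformation $uv=t$.
\item[(c)] If $H^2(W,T_W)=H^1(C,\mathcal T^1)=0$, then ${\rm Def}(W)$ is smooth,
and its tangent space surjects onto $H^0(C,\mathcal T^1)$.
\end{enumerate}
In our case $\mathcal T^1$ has degree zero, so $\mathcal T^1\cong\OO_C$ and
$H^1(C,\mathcal T^1)=0$.

\begin{lem}\label{lem:unobstructed}
We have $H^2(W,T_W)=0$.
\end{lem}
\begin{proof}
A vector field on $\{uv=0\}$ is a pair of vector fields on the two planes which
are tangent to the $z$-axis and agree along it. Under the group in
\eqref{eq:onc}, the invariant fields on the axis are
$f(z^m)\,z\,\partial_z$. These are the fields on $C$ vanishing at the orbifold
point. Taking invariants, we get an exact sequence
\begin{equation}\label{eq:sequence}
0\to T_W\to T_V(-\log C)\oplus T_{\overline V}(-\log\overline C)
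\to T_C(-P)\to0,
\end{equation}
where $T_V(-\log C)$ is the sheaf of vector fields on $V$ tangent to $C$.

Next we claim that $R^1\pi_*T_Z(-\log\Gamma)=0$. Near a leg, $Z$ is the toric
resolution of \eqref{eq:chart}. The toric boundary is $\Gamma+C'$, where $C'$ is
the strict transform of $\{z=0\}$. The subsheaf
$T_Z(-\log(\Gamma+C'))$ of $T_Z(-\log\Gamma)$ is free there, so its $R^1\pi_*$
vanishes, the singularity being rational. The quotient is supported on $C'$,
on which $\pi$ is finite. This proves the claim.

Consequently $T_Z(-\log\Gamma)$ and $\pi_*T_Z(-\log\Gamma)$ have the same
cohomology. The latter is a subsheaf of $T_V(-\log C)$ with quotient of finite
length. By (2) it follows that $H^2(V,T_V(-\log C))=0$, and the same holds for
$\overline V$.

Finally, the composition
$$
H^1(Z,T_Z(-\log\Gamma))\to H^1(V,T_V(-\log C))\to H^1(C,T_C(-P))\cong\C
$$
sends a first order deformation of $(Z,\Gamma)$ to the induced deformation of
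the four-pointed curve $(C,P)$. It is nonzero by (2), hence surjective. The
long exact sequence of \eqref{eq:sequence} now gives the lemma.
\end{proof}

\subsection{The real smoothing}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
By (c), ${\rm Def}(W)$ is smooth, and it contains a disk whose tangent vector
at the origin maps to a nowhere vanishing section of $\mathcal T^1$. By (b),
the family over this disk is given near $C$ by
\begin{equation}\label{eq:family}
t=uv\quad\text{on}\quad\C^3_{u,v,z}\big/\tfrac1m(a,-a,1),
\end{equation}
where $m=1$ away from $P$. The group acts freely on $\{uv=t\}$ for $t\neq0$, so
the fibers over small $t\neq0$ are smooth. The singular fibers of $\mathcal W$
therefore lie over a proper analytic subset
$\Theta\subset{\rm Def}(W)$. Its complement in a small ball is connected, so
all nearby smooth fibers are diffeomorphic.

The conjugate family $\overline{\mathcal W}$ is the universal deformation of
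$\overline W$, and $\tau$ is an isomorphism $\overline W\to W$. By
universality, $\tau$ extends uniquely to an anti-holomorphic automorphism of
the germ $\mathcal W\to{\rm Def}(W)$. By uniqueness, the extension is an
involution. Its fixed set in the smooth base is a totally real submanifold of
maximal dimension, and so it is not contained in $\Theta$.

Choose a fixed point outside $\Theta$ and close to the origin, and let $S$ be
the fiber over it. Then $S$ is smooth and has an anti-holomorphic involution.
The fixed set in $\mathcal W$ is closed and misses $W$, and the family is
proper. Hence the involution of $S$ is free. The class $K_S$ is ample, as
ampleness is an open condition.

To identify the topology of $S$ we may use the family \eqref{eq:family}. Pass
to polar coordinates in $u$ and $v$; globally, this is the real oriented
blow-up along the two components of $W$. The group acts freely on the circles
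$\arg u$ and $\arg v$, so the result is a manifold with corners. The map $t$
lifts to a proper map to $[0,\epsilon)\times S^1$, locally equal to
$(|u||v|,\ \arg u+\arg v)$. After straightening the corner this map is a fiber
bundle. Its fiber over a point of $\{0\}\times S^1$ is the union of two copies
of a compact manifold with interior $V\setminus C=Z\setminus\Gamma$, glued
along their connected boundaries. Therefore
$\chi(S)=2\chi(Z\setminus\Gamma)$, and $S$ is simply connected by (3) and the
Seifert--Van Kampen theorem.

Since $V$ is a rational surface with rational singularities, flatness gives
$$
\chi(\OO_S)=\chi(\OO_W)=2\chi(\OO_V)-\chi(\OO_C)=1.
$$
As $b_1(S)=0$, we conclude that $p_g(S)=0$.
\end{proof}

\subsection{Verifying the hypotheses}
In both applications $Z$ is a blow-up of $Q=\cpe\times\cpe$, with coordinates
$(x,y)$. The star $\Gamma$ will consist of four sections of
$x\colon Z\to\cpe$ together with curves contained in fibers. We assume this for
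the rest of the section. Strict transforms keep the names of the original
curves.

\begin{lem}\label{lem:vanishing}
If the cross-ratio of the four sections is a non-constant function of $x$, then
$H^2(Z,T_Z(-\log\Gamma))=0$.
\end{lem}
\begin{proof}
For a general fiber $F$ there is an extension
$$
0\to T_F(-F\cap\Gamma)\cong\OO(-2)\to T_Z(-\log\Gamma)|_F\to\OO\to0.
$$
Its class is the Kodaira--Spencer class of the family of four-pointed fibers,
which is nonzero. So the middle term is $\OO(-1)^2$. Since
$K_Z|_F=\OO(-2)$, the bundle $\Omega_Z^1(\log\Gamma)\otimes K_Z$ also restricts
to $\OO(-1)^2$ on $F$. It therefore has no nonzero sections, and Serre duality
finishes the proof.
\end{proof}

We will modify nodal configurations by the following operation. Given a node
$A\cap A'$, its \emph{$k$-fold blow-up along $A'$} is obtained by blowing up the
node, and then $k-1$ times the intersection of the latest exceptional curve
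with $A'$. This lowers $A^2$ by $1$ and $(A')^2$ by $k$, and it creates a chain
$$
A,\ e_1,\ \dots,\ e_{k-1},\ B,\ A',\qquad e_i^2=-2,\quad B^2=-1.
$$
We call $B$ a \emph{bridge}, and a \emph{simple bridge} if $k=1$. The curves
$e_i$ will belong to $\Gamma$ and the bridges will not, so each bridge meets
$\Gamma$ transversally in two points.

The group $\pi_1(Z\setminus\Gamma)$ is normally generated by the meridians of
the components of $\Gamma$, since $Z$ is simply connected. We have two standard
rules for them.
\begin{enumerate}
\item[(M1)] In a leg of type $m/a=[b_1,\dots,b_r]$, the meridian of $E_i$ is
conjugate to a power of the meridian of $E_r$. The exponent is the numerator of
$[b_{i+1},\dots,b_r]$. The same holds for the meridian of $C$, with exponent
$m$.
\item[(M2)] The meridians of the two curves met by a bridge are inverse to each
other up to conjugacy.
\end{enumerate}
Indeed, (M1) follows from the plumbing relations, and a bridge minus $\Gamma$
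is an annulus joining two meridians.

\begin{lem}\label{lem:cyclic}
Let $G\subset\Gamma$ be the strict transform of a line $\{x=x_0\}$ which meets
the four sections in distinct points of $Q$. Suppose that three of these points
are replaced by simple bridges. Then a meridian $\gamma$ of $G$ generates a
cyclic normal subgroup of $\pi_1(Z\setminus\Gamma)$, and this subgroup contains
the meridians of all four sections.
\end{lem}
\begin{proof}
After deleting finitely many fibers, $Z\setminus\Gamma$ becomes a bundle whose
fiber is a four-punctured sphere, and the fundamental group of this bundle
surjects onto $\pi_1(Z\setminus\Gamma)$. Hence the image $\Pi$ of the
fundamental group of a fiber is a normal subgroup. It is generated by meridians
$\sigma_1,\dots,\sigma_4$ of the sections, with
$\sigma_1\sigma_2\sigma_3\sigma_4=1$.

Over a small disk around $x_0$, the complement of the sections in $Q$ is a
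product. Take $\gamma$ to be the boundary of the disk in this product. Then
$\gamma\sigma_j$ is a meridian of the exceptional curve over the point where
$G$ meets the $j$-th section. For three values of $j$ this curve is a bridge,
which is not removed, so $\sigma_j=\gamma^{-1}$. The fourth meridian is then
$\gamma^3$, and $\Pi=\langle\gamma\rangle$.
\end{proof}

It remains to set up the test for ampleness. For a leg of type
$m/a=[b_1,\dots,b_r]$, define
$$
d_0=0,\qquad d_1=1,\qquad d_{i+1}=b_id_i-d_{i-1},\qquad \alpha(E_i)=d_i/m.
$$
Note that $d_{r+1}=m$. Put $\alpha(C)=0$, and $\alpha(B)=1$ for each bridge
$B$. Let $D$ be the union of $\Gamma$ and the bridges. Intersecting with the
curves in the legs shows that
$$
L:=\pi^*(K_V+C)=K_Z+D-\sum_{E\subset D}\alpha(E)E.
$$
By adjunction,
\begin{equation}\label{eq:degrees}
L\cdot C=2-\sum_j\frac1{m_j},\qquad L\cdot B=1-\alpha(E)-\alpha(E')
\end{equation}
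for a bridge $B$ joining $E$ and $E'$.

Suppose that $(Z,D)$ is obtained from a nodal configuration
$\Delta'\subset Q'$ by blowing up nodes, with $D$ the full preimage of
$\Delta'$. Then $K_Z+D$ is the pull-back of $K_{Q'}+\Delta'$. Suppose also that
$K_{Q'}+\Delta'$ is numerically equivalent to $\sum c(A)A$, the sum being over
the components of $\Delta'$. Extend $c$ to $D$ by giving each exceptional curve
the sum of the values on the two branches of the node it replaces. Then
\begin{equation}\label{eq:effective}
L\equiv\sum_{E\subset D}\bigl(c(E)-\alpha(E)\bigr)E.
\end{equation}

\begin{lem}\label{lem:nakai}
Assume that the numbers in \eqref{eq:degrees} are positive, that $c\geq\alpha$
with $c(C)>0$, and that every irreducible curve not contained in $D$ meets a
component with $c>\alpha$. Then $K_V+C$ is ample.
\end{lem}
\begin{proof}
The class $L$ is positive on every irreducible curve outside the legs, and it
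vanishes on the legs. By \eqref{eq:effective}, $L^2\geq c(C)\,L\cdot C>0$. Now
apply the Nakai--Moishezon criterion on $V$.
\end{proof}

\section{A complex exotic $\cpk\#7\cpkk$ with a free real structure}
\label{sec:seven}

Let $\Delta\subset Q$ be the union of the diagonal $C=\{y=x\}$ and the six lines
\begin{gather*}
U_1=\{x=0\},\qquad U_2=\{x=1\},\qquad G=\{x=2\},\\
H_1=\{y=-1\},\qquad H_2=\{y=\infty\},\qquad H_3=\{y=4\}.
\end{gather*}
Its singularities are fifteen nodes. Define $Z$ by blowing up once each of the
six nodes
\begin{equation}\label{eq:six}
U_1\cap H_2,\quad U_2\cap H_1,\quad G\cap H_2,\quad G\cap H_3,\quad
G\cap C,\quad C\cap H_3,
\end{equation}
and by performing the $2$-fold blow-ups of
$$
H_3\cap U_1\ \text{along}\ U_1,\qquad
C\cap H_1\ \text{along}\ H_1,\qquad
C\cap U_2\ \text{along}\ U_2.
$$
Call the three resulting $(-2)$-curves $e,e',e''$, in this order. The remaining
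six nodes are left alone. In $Z$ we have $C^2=2-4=-2$, and $C$ is the center of
a balanced star $\Gamma$ with the following legs.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|l|l}
\text{leg}&\text{attached at}&\text{type}&\alpha\\ \hline
U_1,H_1,G&x=0&[3,3,3]=\frac{21}{8}&\frac1{21}(1,3,8)\\
H_2,U_2,H_3,e&x=\infty&[2,3,3,2]=\frac{21}{13}&\frac1{21}(1,2,5,13)\\
e'&x=-1&[2]&\frac12\\
e''&x=1&[2]&\frac12
\end{array}
$$

\begin{lem}\label{lem:seven-basic}
We have $\chi(Z\setminus\Gamma)=5$, and conditions {\rm(1)} and {\rm(2)} of
Theorem~\ref{thm:double} hold.
\end{lem}
\begin{proof}
There were twelve blow-ups, so $\chi(Z)=16$. The star is a tree of ten spheres,
so $\chi(\Gamma)=11$.

For (1) take $\psi(x)=-1/\overline x$. The four sections in $\Gamma$ are
$y=x,-1,\infty,4$, and their cross-ratio varies with $x$, so
Lemma~\ref{lem:vanishing} applies. Replacing $U_2$ by $\{x=1+t\}$ deforms
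$(Z,\Gamma)$ and moves the attaching points to $0,\infty,-1,1+t$. This proves
(2).
\end{proof}

\begin{prop}\label{prop:seven-sc}
The complement $Z\setminus\Gamma$ is simply connected.
\end{prop}
\begin{proof}
The line $G$ has simple bridges to $H_2$, $H_3$ and $C$. By
Lemma~\ref{lem:cyclic}, its meridian $\gamma$ generates a normal subgroup
$\Pi$. As $G$ is the end of the first leg, (M1) shows that $\Pi$ contains the
meridians of this leg and of $C$. There are bridges from $e$ to $U_1$, from
$e'$ to $H_1$, and from $e''$ to $U_2$. Applying (M2) and (M1) to them in this
order, we see that $\Pi$ contains the meridians of the other three legs. Hence
$\pi_1(Z\setminus\Gamma)=\Pi$ is cyclic.

Write $[E]$ for the meridian of $E$ in this group. The bridges at $G$ give
$[C]=[H_3]=-\gamma$. The first leg gives $[C]=21\gamma$, so $22\gamma=0$. We
also have
$$
[H_3]=2[e]=-2[U_1]=-16\gamma,
$$
so $15\gamma=0$. Therefore $\gamma=0$.
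\end{proof}

\begin{prop}\label{prop:seven-ample}
The class $K_V+C$ is ample.
\end{prop}
\begin{proof}
We apply Lemma~\ref{lem:nakai} with $(Q',\Delta')=(Q,\Delta)$. First,
$L\cdot C=19/21$. All seven original curves have $\alpha<\frac12$, so $L$ is
positive on the simple bridges. For the other three bridges the sums
$\alpha(E)+\alpha(E')$ are
$$
\tfrac{13}{21}+\tfrac1{21},\qquad \tfrac12+\tfrac3{21},\qquad
\tfrac12+\tfrac2{21},
$$
and all of them are less than $1$.

The curve $\Delta$ has bidegree $(4,4)$, so $K_Q+\Delta\equiv\frac12\Delta$.
Thus $c=\frac12$ on the original curves, $c=1$ on $e,e',e''$ and on the simple
bridges, and $c=\frac32$ on the other bridges. So $c>\alpha$ everywhere, except
that $c=\alpha$ on the simple bridges.

Suppose that an irreducible curve $M\not\subset D$ meets $D$ only in the simple
bridges. Let its image $M_0\subset Q$ have intersection number $a$ with the
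vertical lines and $b$ with the horizontal lines. Let $\mu_1,\dots,\mu_6$ be
the multiplicities of $M_0$ at the points \eqref{eq:six}, in the order listed.
As $M$ misses the seven original curves, we get
\begin{gather*}
\mu_1=\mu_2=\mu_3+\mu_4+\mu_5=a,\qquad
\mu_2=\mu_1+\mu_3=\mu_4+\mu_6=b,\\
\mu_5+\mu_6=a+b.
\end{gather*}
It follows that $a=b=\mu_1=\mu_2=\mu_5=\mu_6$ and $\mu_3=\mu_4=0$. Then
$M^2=-2a^2$ and $K_Z\cdot M=0$, so the adjunction formula forces $a=1$. Hence
$M_0$ is the graph of a M\"obius transformation $f$ with
$$
f(0)=\infty,\qquad f(1)=-1,\qquad f(2)=2,\qquad f(4)=4.
$$
The first three conditions give $f(x)=5-6/x$, which violates the fourth. So no
such $M$ exists.
\end{proof}

\section{A complex exotic $\cpk\#5\cpkk$ with a free real structure}
\label{sec:five}

This time let $\Delta\subset Q$ be the union of the curves
\begin{gather*}
U_0=\{x=0\},\qquad U_\infty=\{x=\infty\},\qquad G=\{x=\tfrac12\},\\
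H_0=\{y=0\},\qquad H_\infty=\{y=\infty\},\qquad C=\{y=x\},\qquad A=\{xy=1\}.
\end{gather*}
It has ordinary triple points at $(0,0)$, $(0,\infty)$, $(\infty,\infty)$ and
$(\infty,0)$. Blow them up, and call the exceptional curves $F_1,F_2,F_3,F_4$,
in this order. Let $Q'$ be the resulting surface and $\Delta'$ the full
preimage of $\Delta$. In $Q'$ the curves
$$
F_1,\ U_0,\ F_2,\ H_\infty,\ F_3,\ U_\infty,\ F_4,\ H_0
$$
form a cycle, with self-intersections alternating between $-1$ and $-2$. The
curves $C$, $A$ and $G$ have square zero. The curve $C$ meets $F_1$ and $F_3$,
the curve $A$ meets $F_2$ and $F_4$, and $C\cap A=\{(1,1),(-1,-1)\}$. Finally,
$G$ meets each of $H_0,H_\infty,C,A$ once. So $\Delta'$ has eleven components
and eighteen nodes.

Define $Z$ by blowing up once each of the six nodes
$$
F_1\cap H_0,\quad F_2\cap A,\quad F_3\cap C,\quad G\cap H_0,\quad
G\cap H_\infty,\quad G\cap A,
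$$
and by performing the $3$-fold blow-ups of
$$
U_\infty\cap F_4\ \text{along}\ F_4,\qquad
(-1,-1)\in C\cap A\ \text{along}\ A.
$$
Denote the resulting chains of $(-2)$-curves by $e_1,e_2$ and $e_1',e_2'$. Now
$C^2=-2$, and $C$ is the center of a balanced star $\Gamma$ with the following
legs.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|l}
\text{leg}&\text{attached at}&\text{type}\\ \hline
F_1,U_0,F_2,H_\infty,F_3,U_\infty,e_1,e_2&x=0&[2,2,2,3,2,3,2,2]=\frac{71}{56}\\
A,F_4,H_0&x=1&[5,4,4]=\frac{71}{15}\\
e_1',e_2'&x=-1&[2,2]=\frac32\\
G&x=\frac12&[3]
\end{array}
$$
The values of $\alpha$ on the four legs are
\begin{equation}\label{eq:alpha}
\tfrac1{71}(1,2,3,4,9,14,33,52),\qquad \tfrac1{71}(1,5,19),\qquad
\tfrac13(1,2),\qquad \tfrac13 .
\end{equation}

\begin{lem}\label{lem:five-basic}
We have $\chi(Z\setminus\Gamma)=4$, and conditions {\rm(1)} and {\rm(2)} of
Theorem~\ref{thm:double} hold.
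\end{lem}
\begin{proof}
There were $4+6+3+3=16$ blow-ups, and $\Gamma$ is a tree of fifteen spheres.
Hence $\chi(Z\setminus\Gamma)=20-16=4$.

The map
$$
\psi(x)=\frac{1-\overline x}{1-3\overline x}
$$
is an anti-holomorphic involution which exchanges $0$ with $1$ and $-1$ with
$\frac12$. It fixes neither $\infty$ nor any finite point, as the equation
$2\,{\rm Re}\,x=1+3|x|^2$ has no solution. This proves (1).

The four sections $y=0,\infty,x,1/x$ have cross-ratio $x^2$, so
Lemma~\ref{lem:vanishing} applies. Replacing $G$ by $\{x=\frac12+t\}$ moves one
attaching point and fixes the other three. This proves (2).
\end{proof}

\begin{prop}\label{prop:five-sc}
The complement $Z\setminus\Gamma$ is simply connected.
\end{prop}
\begin{proof}
The line $G$ has simple bridges to $H_0$, $H_\infty$ and $A$. By
Lemma~\ref{lem:cyclic}, its meridian $\gamma$ generates a normal subgroup $\Pi$
containing the meridians of $H_0$ and $C$. As $H_0$ is the end of the second
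leg, $\Pi$ contains the meridians of this leg. The bridges from $e_2$ to $F_4$
and from $e_2'$ to $A$ then show that $\Pi$ contains those of the first and
third legs. Hence $\pi_1(Z\setminus\Gamma)=\Pi$ is cyclic.

The bridges at $G$ give $[H_0]=[A]=-\gamma$. The second leg gives
$[A]=15[H_0]$, so $14\gamma=0$. Comparing the fourth leg with the second, we
have $3\gamma=[C]=71[H_0]$, so $74\gamma=0$. Thus $2\gamma=0$. It follows that
$$
[e_2]=-[F_4]=-4[H_0]=0,
$$
and the first leg gives $3\gamma=[C]=71[e_2]=0$. Therefore $\gamma=0$.
\end{proof}

\begin{prop}\label{prop:five-ample}
The class $K_V+C$ is ample.
\end{prop}
\begin{proof}
We have $L\cdot C=2-\frac2{71}-\frac23>0$. By \eqref{eq:alpha}, all components
of $\Delta'$ have $\alpha\leq\frac13$, so $L$ is positive on the simple
bridges. For the other two bridges the sums $\alpha(E)+\alpha(E')$ are
$\frac{52}{71}+\frac5{71}$ and $\frac23+\frac1{71}$, both less than $1$.

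Comparing bidegrees on $Q$, we find
$$
K_Q+\Delta\equiv\tfrac12(C+A+H_0+H_\infty)+\tfrac23(U_0+U_\infty+G).
$$
The right side has multiplicity $\frac53$ at each triple point, and
$K_{Q'}+\Delta'$ is the pull-back of $K_Q+\Delta$ minus $\sum F_i$. So we may
take $c=\frac12$ on $C,A,H_0,H_\infty$, and $c=\frac23$ on
$U_0,U_\infty,G,F_1,\dots,F_4$. Then $c=\frac76$ on each simple bridge. On
$e_1,e_2$ and their bridge $c$ takes the values $\frac43,2,\frac83$, and on
$e_1',e_2'$ and their bridge it takes the values $1,\frac32,2$.

Thus $c>\alpha$ on every component of $D$. Every curve in $Z$ meets $D$, which
is the full preimage of the ample curve $\Delta$. Lemma~\ref{lem:nakai} now
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The stars of Sections~\ref{sec:seven} and~\ref{sec:five} satisfy all hypotheses
of Theorem~\ref{thm:double}. Let $S_3$ and $S_2$ be the resulting surfaces.
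They are simply connected, have ample canonical class and $p_g=0$, and admit
free real structures. Their Euler characteristics are $10$ and $8$, that is,
$\chi(S_n)=2n+4$. Noether's formula gives $K^2=12-\chi(S_n)=8-2n$.

Since $b_2^+(S_n)=1$, the signature is $-2n$. This is not divisible by $8$, so
the intersection form is odd, and $S_n$ is homeomorphic to $X_n$ by Freedman's
theorem \cite{Fr}. A simply connected minimal K\"ahler surface is irreducible
by \cite{HK}. In particular, $S_n$ is not diffeomorphic to $X_n$.
\end{proof}

\section{Final remarks}
\label{sec:final}

We close by discussing the other values of $n$. The case $n=4$ needs only the
classical logarithmic transformation. Real Dolgachev surfaces with nonempty
real locus were used by Finashin, Kreck and Viro \cite{FKV}; we include the
argument for empty real locus for completeness.

\begin{prop}\label{prop:dolgachev}
For all coprime $p,q>1$ there is a Dolgachev surface with multiple fibers of
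orders $p$ and $q$ which admits a free real structure.
\end{prop}
\begin{proof}
Start with the free real structure $(x,y)\mapsto(-1/\overline x,\overline y)$
on $Q$, and blow up the base points of a general real anticanonical pencil. We
get a rational elliptic surface with a free real structure $\tau$ covering the
standard conjugation of the base.

Near a smooth real fiber, choose a local section and a real relative
holomorphic $1$-form. Write the fibers as $\C/\Lambda_t$, normalized so that
$\Lambda_t\cap\R=\Z$ for real $t$. Then
$\tau(t,z)=(\overline t,\overline z+h(\overline t))$ with $h$ holomorphic. As
$\tau^2={\rm id}$, the function $h(t)+\overline{h(\overline t)}$ is a constant
integer $k$, and after shifting the section by $h/2$ we have $h=k/2$. Since
$\tau$ is free, $k$ is odd, and for real $t$ no element of $\Lambda_t$ has real
part $\frac12$. Thus we may assume that
$$
\Lambda_t=\Z+\omega(t)\Z,\qquad
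\omega(\overline t)=-\overline{\omega(t)},\qquad
\tau(t,z)=(\overline t,\overline z+\tfrac12).
$$

The logarithmic transformation of order $p$ glues in the quotient of the family
$\C/\Lambda_{s^p}$ by $(s,w)\mapsto(e^{2\pi i/p}s,\ w+\omega(s^p)/p)$, using the
map
$$
t=s^p,\qquad z=w-\frac{\omega(s^p)}{2\pi i}\log s .
$$
The involution $(s,w)\mapsto(\overline s,\overline w+\frac12)$ descends to this
quotient and agrees with $\tau$ for $s\neq0$. It is free on the new fiber
$\C/(\Z+\frac{\omega(0)}p\Z)$, because $\omega(0)$ is imaginary. Performing
transformations of orders $p$ and $q$ at two smooth real fibers proves the
proposition.
\end{proof}

\begin{cor}\label{cor:range}
Let $n\geq2$. There is a complex surface homeomorphic to $X_n$ which is
irreducible as a smooth four-manifold and has a free real structure if and only
if $n\leq4$.
\end{cor}
\begin{proof}
For $n=2,3$ this is Theorem~\ref{thm:main}. For $n=4$, the surfaces of
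Proposition~\ref{prop:dolgachev} are simply connected, minimal, and homeomorphic
to $X_4$ \cite{FM1}, hence irreducible by \cite{HK}. Conversely, an irreducible
surface homeomorphic to $X_n$ is minimal. By the Enriques--Kodaira
classification \cite{BHPV}, a simply connected minimal surface has $K^2\geq0$,
and here $K^2=8-2n$.
\end{proof}

The natural remaining case is $n=1$, where free involutions on exotic copies of
$X_1$ exist by \cite{SS}. A surface of general type with $p_g=0$ satisfies
$h^1(T)-h^2(T)=10-2K^2$, so for $K^2=6$ its obstruction space is nonzero. Our
smoothing rests on the vanishing in Lemma~\ref{lem:unobstructed}, and a
different argument would be needed to decide whether $\cpk\#3\cpkk$ has an
exotic complex structure with a free real structure.

\end{document}
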